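\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{restated}{Theorem 1}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\abar}{\bar a}
\newcommand{\bbar}{\bar b}
\newcommand{\xbar}{\bar x}
\newcommand{\ybar}{\bar y}
\newcommand{\VC}{\textnormal{VC}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\calL}{\mathcal L}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}

\title{A short proof of the jump to the fastest speed\\ of a hereditary $\calL$-property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calL$ be a finite relational language of maximum arity $r$. Terry proved that the speed of a hereditary $\calL$-property is either $2^{Cn^r+o(n^r)}$ for some $C>0$ or at most $2^{n^{r-\epsilon}}$ for some $\epsilon>0$, according as its $\VC^*_{r-1}$-dimension is infinite or finite. The original proof depends, through the results it quotes, on hypergraph containers and a removal lemma for relational structures. We give a complete proof in about two pages, which assumes only convexity, dimension counting in a vector space, and the basic properties of entropy. It treats all $r\geq 1$ at once.
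\end{abstract}

\section{Introduction}

A dividing line in model theory can often be detected by counting. On one side of the line a natural counting function is as large as possible, and on the other it is far smaller \cite{Shelah}. Classes of finite structures behave in a similar way. Let $\calL$ be a finite relational language. A class $\calH$ of finite $\calL$-structures is a \emph{hereditary $\calL$-property} if it contains every substructure and every isomorphic copy of each of its members. Write $\calH_n$ for the set of members with universe $[n]=\{1,\ldots,n\}$. The function $n\mapsto|\calH_n|$ is the \emph{speed} of $\calH$.

For graphs, work of Alekseev \cite{A2}, Bollob\'as and Thomason \cite{BT2}, and Alon, Balogh, Bollob\'as and Morris \cite{ABBM} shows that a speed is either $2^{Cn^2+o(n^2)}$ with $C>0$, or at most $2^{n^{2-\epsilon}}$ with $\epsilon>0$. For $r$-uniform hypergraphs, the convergence of $n^{-r}\log|\calH_n|$ goes back to \cite{A1,BT1}, and it was extended to relational languages in \cite{TerryEnum}. Terry then obtained a power saving whenever the limit is zero, and identified the dividing line responsible for it. This line is a version of Shelah's $\ell$-dependence \cite{ShelahSD}, measured by the dimension $\VC^*_\ell$ which we recall in Section~\ref{sec:prelim}.

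\begin{theorem}[Terry \cite{Terry}]\label{main}
Let $\calH$ be a hereditary $\calL$-property, where $\calL$ is finite and relational with maximum arity $r\geq 1$.
\begin{enumerate}[(a)]
\item If $\VC^*_{r-1}(\calH)<\infty$, then for some $\epsilon>0$ and all large $n$, $|\calH_n|\leq 2^{n^{r-\epsilon}}$. If moreover $r=1$, then for some $K>0$ and all large $n$, $|\calH_n|\leq n^K$.
\item If $\VC^*_{r-1}(\calH)=\infty$, then $|\calH_n|=2^{Cn^r+o(n^r)}$ for some $C>0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} supplies the top jump in the later classification of speeds by Laskowski and Terry \cite{LT}. The only earlier proof we know is the one in \cite{Terry}, and the purpose of this paper is to give a simpler one.

The main change concerns (b). In \cite{Terry}, a lower bound is proved for every large $n$. To do so, one passes to a sub-box of a much larger configuration, builds a single structure realizing all patterns on it, and finds spare points with which to pad substructures to size $n$. The asymptotic formula then comes from the enumeration theorem of \cite{TerryEnum}, which rests on hypergraph containers \cite{BMS,ST} and the removal lemma of \cite{AC}. We use none of this. An entropy inequality shows that $\log|\calH_n|/\binom nr$ is non-increasing, so a lower bound is needed only along \emph{some} sequence of sizes. Such a bound can be read off from the definition of $\VC^*_{r-1}$, because the equality type in that definition already places all the patterns on one small universe.

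For (a) we keep the outline of \cite{Terry}, which is to bound the number of interpretations of each relation symbol. There this is done by quoting the box version of the Sauer--Shelah lemma due to Chernikov, Palac\'in and Takeuchi \cite{CPT}, while the case $r=1$ is deduced from a separate theorem proved with indiscernible sets. We prove the required count directly, with a reduction of monomials in place of the shifting used in \cite{CPT}, and in a form which includes $r=1$.

Three of our four lemmas adapt classical arguments, and we claim no novelty for those arguments. Lemma~\ref{boxfree} is Erd\H{o}s's extension \cite{Erdos} of the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. Lemma~\ref{count} is the estimate of \cite{CPT}, proved by Smolensky's method for the Sauer--Shelah lemma \cite{Smolensky} (see also \cite{FP}). Lemma~\ref{mono} is due to Bollob\'as and Thomason \cite{BT1} in the case of hypergraphs, and we obtain it by the usual chain rule proof of Shearer's inequality \cite{CGFS,Rad}. Our contribution is to show that these, together with the direct count in Lemma~\ref{lower}, give the whole theorem.

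Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:tech} the four lemmas. Section~\ref{sec:proof} deduces Theorem~\ref{main} and closes with an example.

\section{Preliminaries}\label{sec:prelim}

From now on $\calL$, $r$ and $\calH$ are as in Theorem~\ref{main}. Formulas are quantifier-free and logarithms are to base $2$. An \emph{atom} on $[n]$ is an expression $R(\abar)$, where $R\in\calL$ and $\abar$ is a tuple from $[n]$ of the appropriate length. A structure on $[n]$ is the same thing as an assignment of truth values to the atoms.

\subsection{Boxes and shattering}

A \emph{box of height $m$} in $[n]^r$ is a product $A_1\times\cdots\times A_r$ of $m$-element subsets of $[n]$, called its \emph{sides}. A family $\calF$ of sets \emph{shatters} a set $B$ if every subset of $B$ equals $F\cap B$ for some $F\in\calF$.

The next definition needs boxes whose sides consist of tuples. For $1\leq\ell\leq t$, an \emph{$(\ell,t)$-box of height $m$} is a product $\mathbb A=A_1\times\cdots\times A_\ell$, where $A_i$ is a set of $m$ tuples of length $k_i\geq1$ and $k_1+\cdots+k_\ell=t$. Its elements are regarded as $t$-tuples. A \emph{$(0,t)$-box} of any height consists of a single $t$-tuple, which is the empty tuple if $t=0$. In all cases $|\mathbb A|=m^\ell$, and at most $tm$ points occur in the tuples of $\mathbb A$.

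\subsection{$\VC^*_\ell$-dimension}

\begin{definition}\label{def}
Let $\varphi(\xbar;\ybar)$ be a formula and $0\leq\ell\leq|\ybar|$. Let $\mathbb A$ be an $(\ell,|\ybar|)$-box of height $m$, let $A$ be the set of points occurring in it, and let $\rho(\xbar,\xbar')$ be a complete type over $A$ in the language of equality. We call $(\mathbb A,\rho)$ an \emph{$\ell$-witness of height $m$} for $\varphi$ if the following holds. For each $U\subseteq[m]\times\mathbb A$ there are $\calM_U\in\calH$ containing $A$, and pairwise distinct $|\xbar|$-tuples $\abar_1,\ldots,\abar_m$ from $\calM_U$, such that $\rho(\abar_i,\abar_j)$ holds for all $i\neq j$ and
\[
\calM_U\models\varphi(\abar_i;\bbar)\iff(i,\bbar)\in U\qquad\text{for all }(i,\bbar)\in[m]\times\mathbb A.
\]
The supremum of the heights of the $\ell$-witnesses for $\varphi$ is $\VC^*_\ell(\varphi,\calH)$. We write $\VC^*_\ell(\calH)=\infty$ if $\VC^*_\ell(\varphi,\calH)=\infty$ for some $\varphi$, and $\VC^*_\ell(\calH)<\infty$ otherwise.
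\end{definition}

In the notation of \cite{Terry}, $(\mathbb A,\rho)$ is a witness exactly when $|S^{\calH}_{\varphi,m}(\mathbb A,\rho)|=2^{m^{\ell+1}}$.

\begin{remark}
In \cite{Terry}, $\VC^*_\ell(\calH)$ is displayed as a supremum over all formulas, but the proofs take $\VC^*_\ell(\calH)=\infty$ to mean that a single formula has infinite dimension, as we do. The theorem requires this reading. Indeed, finite linear orders have speed $n!$, yet the formula $\bigvee_{j\leq m}(x_{2j-1}<y<x_{2j})$ has a $1$-witness of height $m$ in that class, so the literal supremum is infinite.
\end{remark}

\section{Technical Lemmas}\label{sec:tech}

The first two lemmas give the upper bound in Theorem~\ref{main}. They hold for all $n,r\geq1$ and $m\geq2$.

\begin{lemma}\label{boxfree}
If $S\subseteq[n]^r$ contains no box of height $m$, then $|S|\leq m\,n^{r-1/m^{r-1}}$.
\end{lemma}

\begin{proof}
We induct on $r$. If $r=1$, then $|S|<m$. Let $r\geq2$, and put $\delta=|S|/n^r$ and $\eta=1/m^{r-2}$. Choose $a_1,\ldots,a_m\in[n]$ independently and uniformly, and let
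\[
T=\{\bbar\in[n]^{r-1}:(a_i,\bbar)\in S\text{ for all }i\}.
\]
If $d(\bbar)$ is the proportion of $a\in[n]$ with $(a,\bbar)\in S$, then $\bbar\in T$ with probability $d(\bbar)^m$. The average of $d$ is $\delta$, so by convexity the expected density of $T$ in $[n]^{r-1}$ is at least $\delta^m$.

When the $a_i$ are distinct, $T$ contains no box of height $m$, so its density is at most $mn^{-\eta}$ by induction. They fail to be distinct with probability at most $\binom m2/n$. Hence
\[
\delta^m\leq mn^{-\eta}+\tbinom m2n^{-1}\leq m^mn^{-\eta},
\]
and we take $m$-th roots.
\end{proof}

\begin{lemma}\label{count}
If a family $\calF$ of subsets of $[n]^r$ shatters no box of height $m$, then $|\calF|\leq(n^r+1)^z$, where $z=m\,n^{r-1/m^{r-1}}$.
\end{lemma}

\begin{proof}
For $e\in[n]^r$, let $x_e:\calF\to\{0,1\}$ record whether $e\in F$, and for $S\subseteq[n]^r$ put $x_S=\prod_{e\in S}x_e$. These monomials span $\mathbb R^{\calF}$, since the indicator function of $F\in\calF$ is $x_F\prod_{e\notin F}(1-x_e)$.

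Suppose $|S|>z$. By Lemma~\ref{boxfree}, $S$ contains a box $B$ of height $m$. Some $P\subseteq B$ is not of the form $F\cap B$ with $F\in\calF$, and so
\[
x_{S\setminus B}\;x_P\prod_{e\in B\setminus P}(1-x_e)=0\quad\text{on }\calF.
\]
Expanding the product expresses $x_S$ as a linear combination of monomials of smaller degree. Therefore the monomials with $|S|\leq z$ already span $\mathbb R^{\calF}$. There are at most $(n^r+1)^z$ of them, and $\dim\mathbb R^{\calF}=|\calF|$.
\end{proof}

The other two lemmas give the asymptotic formula. We write $\Ent$ for Shannon entropy and use three standard facts about it: the chain rule; that further conditioning cannot increase entropy; and that a variable with values in a set of size $N$ has entropy at most $\log N$, with equality when it is uniform.

\begin{lemma}\label{mono}
If $n>r$ and $\calH_n\neq\emptyset$, then $\log|\calH_n|/\binom nr\leq\log|\calH_{n-1}|/\binom{n-1}r$.
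\end{lemma}

\begin{proof}
Choose $\calM\in\calH_n$ uniformly. List the atoms on $[n]$, let $X_i$ be the truth value of the $i$-th atom in $\calM$, and put $w_i=\Ent(X_i\mid X_1,\ldots,X_{i-1})$. The chain rule gives $\sum_iw_i=\log|\calH_n|$.

For $v\in[n]$, let $I_v$ index the atoms which do not mention $v$. The tuple $(X_i)_{i\in I_v}$ describes the substructure of $\calM$ on $[n]\setminus\{v\}$, so it takes at most $|\calH_{n-1}|$ values. Thus
\[
\log|\calH_{n-1}|\geq\sum_{i\in I_v}\Ent(X_i\mid X_j:j\in I_v,\ j<i)\geq\sum_{i\in I_v}w_i.
\]
An atom mentions at most $r$ points, so summing over $v$ gives $n\log|\calH_{n-1}|\geq(n-r)\log|\calH_n|$. This is the claim, as $\binom nr/\binom{n-1}r=n/(n-r)$.
\end{proof}

\begin{lemma}\label{lower}
If $\varphi(\xbar;\ybar)$ has an $(r-1)$-witness of height $m\geq2$, then $|\calH_k|\geq2^{m^r}$ for some $k\leq(|\xbar|+|\ybar|)m$.
\end{lemma}

\begin{proof}
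We use the notation of Definition~\ref{def}. Since $m\geq2$, the type $\rho$ decides every equality among the entries of $\abar_1,\ldots,\abar_m$ and the points of $A$. After replacing each $\calM_U$ by an isomorphic copy over $A$, we may therefore assume that $\abar_1,\ldots,\abar_m$ are the same tuples for every $U$. Let $V$ consist of their entries together with $A$, and put $k=|V|\leq(|\xbar|+|\ybar|)m$. The substructure of $\calM_U$ on $V$ belongs to $\calH$, and it determines $U$ because $\varphi$ is quantifier-free. The $2^{m^r}$ choices of $U$ thus give distinct members of $\calH$ with universe $V$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We recall the statement.

\begin{restated}
\leavevmode
\begin{enumerate}[(a)]
\item If $\VC^*_{r-1}(\calH)<\infty$, then for some $\epsilon>0$ and all large $n$, $|\calH_n|\leq 2^{n^{r-\epsilon}}$. If moreover $r=1$, then for some $K>0$ and all large $n$, $|\calH_n|\leq n^K$.
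\item If $\VC^*_{r-1}(\calH)=\infty$, then $|\calH_n|=2^{Cn^r+o(n^r)}$ for some $C>0$.
\end{enumerate}
\end{restated}

\begin{proof}
(a) Choose $m\geq2$ exceeding $\VC^*_{r-1}(R(x;y_2,\ldots,y_r),\calH)$ for each of the finitely many $r$-ary symbols $R\in\calL$. Let $D\subseteq[n]^r$ be the set of tuples with distinct entries, and for each such $R$ let
\[
\calF_R=\{R^{\calM}\cap D:\calM\in\calH_n\}.
\]
Suppose $\calF_R$ shatters a box $A_1\times\cdots\times A_r$ of height $m$. This box lies in $D$, so its sides are pairwise disjoint. Let $\mathbb A=A_2\times\cdots\times A_r$, and let $\rho(x,x')$ say that $x$ and $x'$ are distinct points outside $A_2\cup\cdots\cup A_r$. Taking $a_1,\ldots,a_m$ to enumerate $A_1$, we see that $(\mathbb A,\rho)$ is an $(r-1)$-witness of height $m$ for $R$. This contradicts the choice of $m$, so Lemma~\ref{count} applies to $\calF_R$.

A member of $\calH_n$ is determined by one set from each $\calF_R$, together with the truth values of the $O(n^{r-1})$ atoms which mention fewer than $r$ points. Hence
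\begin{equation}\label{bound}
|\calH_n|\leq2^{O(n^{r-1})}\prod_R|\calF_R|\leq2^{O\left(n^{r-1/m^{r-1}}\log n\right)}.
\end{equation}
So any $0<\epsilon<1/m^{r-1}$ works. When $r=1$, the right side of \eqref{bound} is $n^{O(1)}$.

(b) Let $\varphi(\xbar;\ybar)$ have $(r-1)$-witnesses of arbitrarily large height $m$, and put $t=|\xbar|+|\ybar|$. For each such $m\geq2$, Lemma~\ref{lower} gives a $k$ with
\begin{equation}\label{low}
\log|\calH_k|\geq m^r\geq(k/t)^r.
\end{equation}
Each $\calH_k$ is finite, so these $k$ are unbounded. In particular $\calH$ has arbitrarily large members, and $\calH_n\neq\emptyset$ for all $n\geq1$. By Lemma~\ref{mono}, the nonnegative sequence $\log|\calH_n|/\binom nr$ is non-increasing. Therefore $C=\lim_{n\to\infty}n^{-r}\log|\calH_n|$ exists, and \eqref{low} gives $C\geq t^{-r}>0$.
\end{proof}

The proof of \eqref{bound} used only the dimensions of the $r$-ary relation symbols, and its exponent is the one found in \cite{CPT}. A standard example (compare \cite[Section 3]{CPT}) shows that this exponent cannot be lowered when $r=m=2$.

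\begin{example}
Let $\calH$ be the class of graphs with no $4$-cycle as a subgraph. A $1$-witness of height at least $2$ for the edge relation would produce a $4$-cycle, on taking $U=[m]\times\mathbb A$. So \eqref{bound} holds with $m=2$, and $|\calH_n|\leq2^{O(n^{3/2}\log n)}$. On the other hand, incidence graphs of projective planes, with isolated vertices added, give members of $\calH_n$ with $\Omega(n^{3/2})$ edges. All their spanning subgraphs lie in $\calH_n$, so $|\calH_n|\geq2^{\Omega(n^{3/2})}$.
\end{example}

\end{document}
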